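\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Q{\operatorname{\mathbb Q}}
\newcommand\eps{\varepsilon}
\newcommand\cW{\mathcal W}
\newcommand\one{\mathbf 1}
\newcommand\Pto{\overset{\mathrm{P}}{\longrightarrow}}

\title[Random Hasse diagrams]{Independent Sets and Colorings of Random Hasse Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n$ independent uniform points in $[0,1]^d$, consider the Hasse diagram of the coordinatewise order and the Delaunay graph with respect to axis-parallel boxes. Jin, Kwan, and Lichev found the orders of magnitude of the independence number $\alpha$ and the chromatic number $\chi$ of these graphs for $d=2$, and left the case $d\ge3$ open. We settle that case, and we find the leading constant for $\alpha$ in every dimension $d\ge2$. For the Hasse diagram,
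\[
\alpha\sim(d-1)\,(d-1)!\,\frac{n\ln\ln n}{(\ln n)^{d-1}}
\]
in probability, and for the box-Delaunay graph $\alpha$ is smaller by the factor $2^{d-1}$.

For $d\ge3$ we also show that $\chi$ has order $(\ln n)^{d-1}/\ln\ln n$ for both graphs, and that $\chi\sim n/\alpha$ for the Hasse diagram.
\end{abstract}

\maketitle

\section{Introduction, background, and main results}\label{S:intro}

Independent sets in box-Delaunay graphs arise in conflict-free coloring \cite{ELRS}; for independent sets in Hasse diagrams, see \cite{MP}. Chen, Pach, Szegedy, and Tardos \cite{CPST} showed that for $n$ random points in the square both graphs have independence number $O(n(\ln\ln n)^2/\ln n)$. Jin, Kwan, and Lichev \cite{JKL} proved that in dimension~$d$ the independence and chromatic numbers are typically $n/(\ln n)^{d-1+o(1)}$ and $(\ln n)^{d-1+o(1)}$. For $d=2$ they obtained the exact orders, $n\ln\ln n/\ln n$ and $\ln n/\ln\ln n$. The orders for $d\ge3$ were left open, and as far as we know no leading constant was known in any dimension.

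We approach the problem through an idea of Fill and Naiman \cite{FN}. To localize the Pareto record frontier, they round an uncountable family of orthants to a finite family, indexed by the lattice points of a hyperplane, and then take a union bound. The neighbors of a vertex in our graphs are Pareto records, and we apply such a rounding to the boxes of all potential edges at once. The additional difficulty is that an independent set may be chosen after the points are seen. An entropy estimate shows that it can be adapted to only a vanishing fraction of the lattice shapes.

\medskip
{\bf Notation:\ }The dimension $d\ge2$ is fixed, $L:=\ln n$, and $t_+$ is the sum of the coordinates of a vector~$t$. The \emph{observations} are $n$ independent uniform points of $[0,1]^d$, and $\mu$ is $n$ times Lebesgue measure on that cube. We write w.h.p.\ for ``with probability tending to~$1$''. In all proofs $0<\eps<1/20$ is fixed and $n$ is large; implied constants may depend on $d$ and~$\eps$.

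\subsection{Hasse diagrams and box-Delaunay graphs}

One definition covers both graphs.

\begin{definition}\label{D:graph}
(a)~Let $B(x,y)$ be the open axis-parallel box with opposite corners $x$ and~$y$. Its \emph{mass} is $\rho(x,y):=n\prod_{j=1}^d|x_j-y_j|$.

(b)~Fix a nonempty set $\Sigma$ of vectors in $\{-1,1\}^d$ with last entry~$1$. For observations $x$ and $y$, write $x\to y$ if the sign vector of $y-x$ belongs to~$\Sigma$ and $B(x,y)$ contains no observation. These arcs are the edges of the graph~$G_n$.

(c)~If $\Sigma=\{(1,\dots,1)\}$, then $G_n$ is the \emph{Hasse diagram}. If $|\Sigma|=2^{d-1}$, it is the \emph{box-Delaunay graph}.
\end{definition}

Arcs increase the last coordinate, so the orientation is acyclic. In any digraph, let $N^-(v)$ be the set of in-neighbors of~$v$, and let $c(u,v):=|N^-(u)\cap N^-(v)|$. Put
\[
D:=|\Sigma|\,\frac{L^{d-1}}{(d-1)!}.
\]

\begin{remark}\label{R:records}
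Fix an observation $v$ and an orthant with apex~$v$. Map each observation $z$ in that orthant to the vector $x$ with $x_j=-\ln(|z_j-v_j|/s_j)$, where $s_j$ is the $j$th side length of the part of the cube in the orthant. The images have independent Exponential$(1)$ coordinates, and $B(z,v)$ is empty exactly when $x$ is a current Pareto record in the sense of~\cite{FN}. Thus $D$ is asymptotically the mean in-degree. The hyperplanes $x_+=\text{constant}$ are the level sets of $\rho(\cdot,v)$, so the thin strip that contains the frontier in~\cite{FN} corresponds to masses lying between two powers of~$L$.
\end{remark}

\subsection{Boxes of small mass}

For $a>0$ let $R_a(x):=\{z\in[0,1]^d:\rho(x,z)\le a\}$. We record two elementary facts for later use.

\begin{lemma}[\underline{two volume bounds}]\label{L:vol}
\

{\rm(a)}~Uniformly in $x$ and $a\ge1/n$, we have $\mu(R_a(x))=O(aL^{d-1})$.

{\rm(b)}~For $0<\gamma<1/2$ there is a constant $C_\gamma$ such that
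\[
\mu(R_a(x)\cap R_b(y))\le C_\gamma\,a^{1-\gamma}b^{2\gamma}\rho(x,y)^{-\gamma}.
\]
\end{lemma}

\begin{proof}
(a)~For $s\le1$, the set $\{u\in[0,1]^d:\prod_ju_j\le s\}$ has volume $s\sum_{j<d}(\ln(1/s))^j/j!$. Apply this in each orthant at~$x$.

(b)~The indicator of the intersection is at most $(a/\rho(x,z))^{1-\gamma}(b/\rho(y,z))^{2\gamma}$. Integrate one coordinate at a time. The integral $\int_{\mathbb R}|z-x_j|^{\gamma-1}|z-y_j|^{-2\gamma}\,dz$ converges, and by scaling it is a constant multiple of $|x_j-y_j|^{-\gamma}$.
\end{proof}

The next lemma is the disjointness bound of Erd\H os and Tetali~\cite{ET}.

\begin{lemma}[\underline{disjoint configurations}]\label{L:disjoint}
Let $\cW\subseteq([0,1]^d)^r$ be determined by some specified observations. Given those, the probability that the other observations contain $s$ pairwise disjoint $r$-tuples of distinct points, all belonging to $\cW$, is at most $\mu^r(\cW)^s/s!$.
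\end{lemma}

\begin{proof}
This quantity bounds the expected number of such unordered families.
\end{proof}

\subsection{Main results}

Write $\alpha_n$ and $\chi_n$ for the independence number and the chromatic number of~$G_n$.

\begin{theorem}\label{T:alpha}
Let $d\ge2$, and let $\Sigma$ be arbitrary.
\smallskip

{\rm(a)~\underline{Upper bound on $\alpha_n$}:\ }If $c>1$, then w.h.p.\ $\alpha_n\le c\,n(\ln D)/D$.
\smallskip

{\rm(b)~\underline{Lower bound on $\alpha_n$}:\ }If $c<1$, then w.h.p.\ $\alpha_n\ge c\,n(\ln D)/D$.
\end{theorem}

Since $\ln D\sim(d-1)\ln\ln n$, the two parts combine as follows.

\begin{corollary}\label{C:alpha}
For $d\ge2$,
\[
\frac{(\ln n)^{d-1}}{n\ln\ln n}\,\alpha_n\Pto\frac{(d-1)\,(d-1)!}{|\Sigma|}.
\]
\end{corollary}

\begin{theorem}\label{T:chi}
The chromatic number satisfies the following.
\smallskip

{\rm(a)~\underline{Lower bound on $\chi_n$}:\ }If $d\ge2$ and $c<1$, then w.h.p.\ $\chi_n\ge cD/\ln D$.
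\smallskip

{\rm(b)~\underline{Order of $\chi_n$}:\ }If $d\ge3$, there is a constant $C$ such that w.h.p.\ $\chi_n\le CD/\ln D$.
\smallskip

{\rm(c)~\underline{Leading constant for the Hasse diagram}:\ }If $d\ge3$ and $G_n$ is the Hasse diagram, then
\[
\frac{\ln\ln n}{(\ln n)^{d-1}}\,\chi_n\Pto\frac1{(d-1)\,(d-1)!}.
\]
\end{theorem}

\begin{remark}
(a)~In terms of the mean degree $\Delta\sim2D$, the formulas read $\alpha_n\sim2n(\ln\Delta)/\Delta$ and $\chi_n\sim\Delta/(2\ln\Delta)$. These are the values for an Erd\H os--R\'enyi graph of the same mean degree \cite{Frieze,Luczak}. In that model, efficient algorithms are known to reach only half the optimal size of an independent set. Here the proof of Theorem~\ref{T:alpha}(b) is a polynomial-time randomized algorithm.

(b)~We do not determine the leading constant of $\chi_n$ for $d=2$, or for the box-Delaunay graph. We expect Theorem~\ref{T:chi}(a) to be sharp in those cases too. Part~(b) of that theorem is a routine use of~\cite{AKS} and is included to make the paper self-contained; the new ingredient in the order of $\chi_n$ is part~(a).
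\end{remark}

\subsection{Outline of paper}

Section~\ref{S:upper} proves Theorem~\ref{T:alpha}(a). Section~\ref{S:degree} gives a tail bound for degrees. In Section~\ref{S:lower} we construct a random independent set and prove Theorem~\ref{T:alpha}(b). Section~\ref{S:chi} repeats that construction to prove Theorem~\ref{T:chi}.

\section{The upper bound on $\alpha_n$}\label{S:upper}

\subsection{Towards a stochastic upper bound}\label{S:towards}

Split the observations into a set $S$ with $k$ prescribed indices and the remaining set~$T$. Suppose that $x,y\in S$, that the sign vector of $y-x$ is in~$\Sigma$, and that $B(x,y)$ misses~$T$. Then $S$ is not an independent set. Indeed, if $z$ minimizes $\rho(x,z)$ among $y$ and the points of $S$ in $B(x,y)$, then $x\to z$.

So we condition on $T$ and ask how likely $k$ fresh points are to avoid all such pairs. For this we need many pairs with $T$-free boxes inside \emph{every} region that is not too small. We first replace the boxes by a finite family, as in \cite[Sec.~3]{FN}.

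\subsection{A geometric lemma}

For a vector $t$ of nonnegative integers, a \emph{$t$-cell} is a box $\prod_j[i_j2^{-t_j},(i_j+1)2^{-t_j})\subseteq[0,1)^d$ with integer \emph{index}~$i$. Let $J$ and $M$ be positive integers, to be chosen depending only on $d$ and $\eps$, and let $\ell:=\lceil2\log_2L\rceil$.

\begin{definition}
(a)~A \emph{shape} is an integer vector $t$ with all $t_j\ge\ell$ and
\[
2^{-J}\le nM^d2^{-t_+}<2^J.
\]
The $(t-\ell\one)$-cells are the \emph{blocks} of~$t$. Each contains $2^{\ell d}\ge L^4$ of the $t$-cells.

(b)~An \emph{offset} is an integer vector $g$ with $M<|g_j|<2M$ for all~$j$ and with sign vector in~$\Sigma$.

(c)~A \emph{$(t,g)$-pair} is a pair $(Q,Q')$ of $t$-cells in the same block, with indices $i$ and $i+g$. Its \emph{hull} is the smallest box containing both.
\end{definition}

The shapes are lattice points on $2J$ consecutive hyperplanes. A hull has volume $2^{-t_+}\prod_j(|g_j|+1)$, and we put
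\[
\pi_{t,g}:=\exp\Bigl(-n2^{-t_+}\prod_j(|g_j|+1)\Bigr)\ge\exp(-2^{J+d}).
\]

\begin{lemma}\label{L:geo}
{\rm(a)}~If $(Q,Q')$ is a $(t,g)$-pair and $(x,y)\in Q\times Q'$, then the sign vector of $y-x$ is in~$\Sigma$ and $B(x,y)$ lies in the hull. Moreover, $(x,y)$ determines $t$, $g$, and~$Q$.

{\rm(b)}~The integers $J$ and $M$ can be chosen so that, for large~$n$,
\[
\sum_{t,g}2^{-t_+}\pi_{t,g}\ge(1-\eps)D/n.
\]
\end{lemma}

\begin{proof}
(a)~The first assertion is clear. For the second, the inequalities $M2^{-t_j}<|x_j-y_j|<2M2^{-t_j}$ determine~$t$, and then $x$ and $y$ determine their cells.

(b)~The possible values of $nM^d2^{-t_+}$ are $\theta2^i$ with $-J\le i<J$, for some $\theta=\theta_n\in[1,2)$. Each is taken by $(1+o(1))(L/\ln2)^{d-1}/(d-1)!$ shapes. Hence the sum equals $(1+o(1))(\ln2)^{1-d}D/n$ times
\[
\sum_{-J\le i<J}\theta2^iM^{-d}\sum_{M<g_1,\dots,g_d<2M}\exp\Bigl(-\theta2^i\prod_j\frac{g_j+1}M\Bigr).
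\]
As first $M\to\infty$ and then $J\to\infty$, this converges, uniformly in~$\theta$, to
\[
\sum_{i\in\mathbb Z}\theta2^i\int_{[1,2]^d}e^{-\theta2^iu_1\cdots u_d}\,du
=\int_{[1,2]^{d-1}}\frac{du_2\cdots du_d}{u_2\cdots u_d}=(\ln2)^{d-1}.
\]
For the first equality, substitute $\theta2^iu_1$ for a new variable; its ranges, as $i$ varies, tile $(0,\infty)$.
\end{proof}

Fix such $J$ and~$M$, and put $m_{t,g}:=\lceil(1-\eps)\pi_{t,g}2^{\ell d}\rceil$. Call a finite set $T$ \emph{porous} if, for all $t$ and~$g$, every block of $t$ contains at least $m_{t,g}$ of the $(t,g)$-pairs whose hulls miss~$T$. A subset of a porous set is porous.

\begin{lemma}\label{L:porous}
The set of all observations is porous w.h.p.
\end{lemma}

\begin{proof}
The observations are w.h.p.\ contained in a suitably coupled Poisson process of intensity $n+n^{2/3}$, so it suffices to treat that process. Classify the $(t,g)$-pairs in a block by the index of $Q$ modulo~$2M$. Each class has $(1-o(1))2^{\ell d}/(2M)^d$ members. Their hulls are disjoint, so they are empty independently, each with probability $(1-o(1))\pi_{t,g}$. By Chernoff's bound, the proportion of empty hulls in the class is at least $(1-\eps/2)\pi_{t,g}$, except with probability $\exp(-\Omega(L^4))$. There are only $O(nL^{d-1})$ choices of shape, offset, block, and class.
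\end{proof}

\subsection{An entropy lemma}

Call the $(n,\dots,n)$-cells \emph{atoms}. Let $E$ be a union of atoms with volume $\beta\ge L^{-3d}$, and let $f:=\one_E/\beta$. Let $f_t$ be obtained by averaging $f$ over each $t$-cell, and put
\[
\eta_t:=\|f_t-f_{t-\ell\one}\|_1.
\]
The next lemma says that, for most shapes, $E$ is spread almost evenly over the cells of a typical block. Its proof resembles Tao's entropy decrement argument~\cite{Tao}. The use of binary digits for this problem goes back to~\cite{CPST}.

\begin{lemma}\label{L:entropy}
Uniformly in $E$, the sum of $\eta_t$ over all shapes is $O(L^{d-3/2}\ln L)$.
\end{lemma}

\begin{proof}
Let $Y$ be the lower corner of a uniformly chosen atom of~$E$, and let $\xi_{j,1},\dots,\xi_{j,n}$ be the binary digits of~$Y_j$. Write $Y_{-j}$ for the other coordinates and $H$ for entropy. Define
\[
\delta_{j,i}:=\ln2-H(\xi_{j,i}\mid\xi_{j,1},\dots,\xi_{j,i-1},Y_{-j})\ge0.
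\]
We have $H(Y)=dn\ln2-\ln(1/\beta)$ and $H(Y_{-j})\le(d-1)n\ln2$. The chain rule therefore gives
\begin{equation}\label{budget}
\sum_i\delta_{j,i}=n\ln2-H(Y_j\mid Y_{-j})\le\ln(1/\beta)\le3d\ln L.
\end{equation}

The relative entropy $\int f_t\ln(f_t/f_{t-\ell\one})$ equals $\ell d\ln2$ minus the conditional entropy of the digits $\xi_{j,i}$ with $t_j-\ell<i\le t_j$, given those with $i\le t_j-\ell$. Expand this entropy by the chain rule, taking the digits of each coordinate in increasing order. Further conditioning can only decrease each term. Together with Pinsker's inequality, this yields
\[
\eta_t^2\le2\int f_t\ln\frac{f_t}{f_{t-\ell\one}}\le2\sum_{j=1}^d\ \sum_{t_j-\ell<i\le t_j}\delta_{j,i}.
\]
A given $(j,i)$ occurs on the right for $O(\ell L^{d-2})$ shapes. So~\eqref{budget} gives $\sum_t\eta_t^2=O(L^{d-2}(\ln L)^2)$. There are $O(L^{d-1})$ shapes, and the Cauchy--Schwarz inequality completes the proof.
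\end{proof}

\subsection{A stochastic upper bound}

Let $T$ be porous. For every $t$, $g$, and block of~$t$, \emph{select} exactly $m_{t,g}$ of the pairs in the block whose hulls miss~$T$. Let $\Gamma_T$ be the graph on the atoms in which every atom of $Q$ is joined to every atom of~$Q'$, for each selected pair $(Q,Q')$. Put
\[
p:=2(1-3\eps)D/n.
\]

\begin{proposition}[\underline{edge density in $\Gamma_T$}]\label{P:density}
For large~$n$, every set $E$ of atoms with total volume at least $L^{-3d}$ induces in $\Gamma_T$ a subgraph of average degree at least~$p|E|$.
\end{proposition}

\begin{proof}
Use the notation of the preceding subsection. Fix $t$ and~$g$, and let $\theta:=m_{t,g}2^{-\ell d}$. There are $\theta2^{t_+}$ selected $(t,g)$-pairs. The function $\bar f:=f_{t-\ell\one}$ is constant on blocks and has mean~$1$, and each block contains the same number of selected pairs. Hence the sum of $\bar f(Q)$ over the selected pairs is $\theta2^{t_+}$.

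Each cell occurs at most once as~$Q$ and at most once as~$Q'$, and $\bar f(Q)=\bar f(Q')$. Therefore
\[
\sum_{\text{selected}}\min\{f_t(Q),f_t(Q')\}\ge2^{t_+}(\theta-2\eta_t).
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{\text{selected}}f_t(Q)f_t(Q')\ge2^{t_+}\frac{(\max\{\theta-2\eta_t,0\})^2}{\theta}\ge2^{t_+}(\theta-4\eta_t).
\]
The set $E\cap Q$ has volume $\beta2^{-t_+}f_t(Q)$, and by Lemma~\ref{L:geo}(a) no edge arises from two selected pairs. So the proportion of ordered pairs of atoms of $E$ that are adjacent is at least
\[
2\sum_{t,g}2^{-t_+}\bigl[(1-\eps)\pi_{t,g}-4\eta_t\bigr].
\]
There are $O(1)$ offsets, and $2^{-t_+}=O(1/n)$. By Lemmas~\ref{L:geo}(b) and~\ref{L:entropy}, the last display is at least $2[(1-\eps)^2-o(1)]D/n\ge p$.
\end{proof}

We convert edge density into a probability bound by the maximum-degree argument of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{L:KW}
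Let $0<p<1$ and $b>0$. Suppose that in a finite graph every set $E$ of at least $b$ vertices induces average degree at least $p|E|$. Let $i_k(E)$ count the sequences in $E^k$ with no two entries adjacent, and put $b_k:=(b+k)(1-p)^{-k}$. Then, for all $E$ and~$k$,
\[
i_k(E)\le(|E|+b_k)^k(1-p)^{\binom k2}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$ and then on~$|E|$. The case $k=0$ is trivial. If $|E|<b$, then $i_k(E)\le b^k\le b_k^k(1-p)^{k^2}$, which suffices.

Otherwise choose $v\in E$ with at least $p|E|$ neighbors in~$E$, and let $E'$ be $E$ with those neighbors removed. Distinguishing whether a sequence contains $v$ gives
\[
i_k(E)\le i_k(E\setminus\{v\})+k\,i_{k-1}(E').
\]
With $y:=|E|+b_k-1$ we have $|E'|+b_{k-1}\le(1-p)y$. By induction the right side is at most $(y^k+ky^{k-1})(1-p)^{\binom k2}\le(y+1)^k(1-p)^{\binom k2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:alpha}(a)}

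Let $k:=\lceil(1+4\eps)n(\ln D)/D\rceil$, and split the observations into $S$ and $T$ as in Section~\ref{S:towards}. If the whole sample is porous, so is~$T$. If in addition $S$ is an independent set of $G_n$, then no two points of $S$ lie in adjacent atoms of $\Gamma_T$, by Lemma~\ref{L:geo}(a) and Section~\ref{S:towards}.

Given~$T$, the atoms containing the points of $S$ are independent and uniform among all $2^{dn}$ atoms. Apply Lemma~\ref{L:KW} with $b=L^{-3d}2^{dn}$. Since $(1-p)^{-k}\le D^3$, we have $b_k\le2^{dn}$. The conditional probability that no two of these atoms are adjacent is thus at most $2^k(1-p)^{\binom k2}$. Summing over the index sets gives
\[
\P(\text{the sample is porous and }\alpha_n\ge k)\le\Bigl(\frac{2en}k\,e^{-p(k-1)/2}\Bigr)^k.
\]
Here $n/k\le D$ and $e^{-p(k-1)/2}=D^{-(1-3\eps)(1+4\eps)+o(1)}$. As $(1-3\eps)(1+4\eps)>1$, the bound tends to~$0$. Now apply Lemma~\ref{L:porous}, and recall that $\eps$ is arbitrarily small.\qed

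\section{Degree counts}\label{S:degree}

Rounding to a lattice in logarithmic coordinates also gives an exponential tail bound for degrees.

\begin{lemma}\label{L:degree}
Fix an observation $v$ and an orthant with apex~$v$. For $A\ge0$, let $N_A$ count the observations $z$ in that orthant for which $B(z,v)$ is empty and $\rho(z,v)\ge A$. There are constants $\theta,C>0$ such that, for large $n$ and all $A,y\ge0$,
\[
\P\Bigl(N_A\ge(1+\eps)e^{-A/2}\frac{L^{d-1}}{(d-1)!}+y\Bigr)\le Ce^{-\theta y}+e^{-\theta n}.
\]
\end{lemma}

\begin{proof}
Condition on~$v$, and use the coordinates $|z_j-v_j|$. Choose $r<1$ close to~$1$, then a large integer~$m$, and then small $\delta,\tau>0$, so that the numbers
\[
a:=(1+\delta)(1-r)^d,\qquad b:=(1-\delta)(r-r^m)^d,\qquad b':=b-a(e^\tau-1)
\]
satisfy $b'r\ge1/2$ and $(1+\delta)(e^\tau-1)/(\tau b')<1+\eps$. Outside an event of probability $e^{-\Omega(n)}$, the other observations contain a Poisson process $\Pi^-$ and are contained in a Poisson process $\Pi^+$. Here the intensities are $(1\mp\delta)n$, and $\Pi^-$ is a thinning of~$\Pi^+$.

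For a vector $i$ of nonnegative integers, let
\[
C_i:=\prod_j(r^{i_j+1},r^{i_j}],\qquad B_i:=\prod_j(r^{i_j+m},r^{i_j+1}),\qquad\lambda_i:=nr^{i_+},
\]
and let $Y_i:=|\Pi^+\cap C_i|\,\one\{\Pi^-\cap B_i=\emptyset\}$. If $z\in C_i$, then $B_i\subseteq B(z,v)$ and $\rho(z,v)\le\lambda_i$. So $N_A\le Y:=\sum_{i:\lambda_i\ge A}Y_i$ outside the exceptional event.

If $C_i$ misses the cube, then $Y_i=0$. Otherwise $B_i$ lies in the cube, and the inequality $e^x-1\le xe^x$ gives
\[
\E e^{\tau Y_i}\le1+e^{-b\lambda_i}\bigl(e^{a\lambda_i(e^\tau-1)}-1\bigr)\le1+(e^\tau-1)a\lambda_ie^{-b'\lambda_i}.
\]
The $Y_i$ with $i$ in a fixed residue class modulo $m$ depend on disjoint regions and are independent. By H\"older's inequality over the $m^d$ classes, with $\theta:=\tau/m^d$,
\[
\ln\E e^{\theta Y}\le\theta\,\frac{e^\tau-1}\tau\sum_{i:\lambda_i\ge A}a\lambda_ie^{-b'\lambda_i}.
\]

The terms with $\lambda_i<L^{-d}$ contribute $O(1)$. Each remaining hyperplane $i_+=s$ contains at most $(1+o(1))(L/(1-r))^{d-1}/(d-1)!$ lattice points. Also $(1-r)\lambda e^{-b'\lambda}\le\int_{r\lambda}^\lambda e^{-b'u}\,du$. Hence the last sum is at most
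\[
(1+o(1))(1+\delta)\frac{L^{d-1}}{(d-1)!}\,\frac{e^{-b'rA}}{b'}+O(1).
\]
Markov's inequality now gives the result, after decreasing $\theta$ if necessary.
\end{proof}

\section{The lower bound on $\alpha_n$}\label{S:lower}

\subsection{A random independent set}

We sweep through the vertices in the order of the arcs, so that each vertex competes only with its in-neighbors. This is the source of the factor~$2$ in $2n(\ln\Delta)/\Delta$.

The reweighting process and the change of measure below are due to Martinsson~\cite{Martinsson}, who used them to show that triangle-free $h$-degenerate graphs have fractional chromatic number at most $(4+o(1))h/\ln h$. We need the constant~$1$, under codegree hypotheses that permit exceptions.

\begin{lemma}\label{L:process}
Let $h$ be sufficiently large in terms of~$\eps$, and let $K\le h^{\eps/2}$. Suppose that each vertex $v$ of a finite acyclic digraph has a set $N^*(v)\subseteq N^-(v)$ such that
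\begin{enumerate}
\item[(i)] $|N^*(v)|\le h$ and $|N^-(v)\setminus N^*(v)|\le h/\ln h$;
\item[(ii)] each $u\in N^*(v)$ has $c(u,u')>K$ for at most $K$ other vertices $u'\in N^*(v)$;
\item[(iii)] $c(u,v)\le K$ for every $u\in N^-(v)$.
\end{enumerate}
Then there is a random independent set $I$ such that, for every~$v$,
\[
\P(v\in I)\ge(1-4\eps)\frac{\ln h}h\qquad\text{and}\qquad\E|I\cap N^*(v)|^2\le h^\eps.
\]
\end{lemma}

\begin{proof}
Let $w:=(1-3\eps)(\ln h)/h$ and $\kappa:=h^{-\eps}$, so that $(K+1)\kappa\to0$ as $h\to\infty$. Give every vertex the initial weight~$w$, and visit the vertices in a topological order. At the visit to~$z$, let $w_z$ be its weight.
\begin{itemize}
\item With probability $w_z$, put $z$ in $I$ and set the weights of its out-neighbors to~$0$.
\item Otherwise reject~$z$, divide the weights of its out-neighbors by $1-w_z$, and reset to $0$ any of them that now exceeds~$\kappa$.
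\end{itemize}
The set $I$ is independent. Every weight is at most~$\kappa$ at all times, and the weight of $z$ does not change after its visit.

\emph{Change of measure.} Fix~$v$. Let $\Q$ be the law of the same process, except that every vertex of $N^-(v)$ is rejected. Its density with respect to $\P$ is
\[
\Lambda:=\prod_{z\in N^-(v)}\frac{\one\{z\notin I\}}{1-w_z},
\]
and $w_v=w\Lambda\,\one\{w\Lambda\le\kappa\}$. Therefore $\P(v\in I)=\E w_v=w\Q(w\Lambda\le\kappa)$.

Let $X:=\sum_{u\in N^-(v)}w_u$. Since $\Lambda\le e^{X/(1-\kappa)}$, the inequality $X\le(1-2\eps)\ln h$ implies $w\Lambda\le\kappa$. So the first assertion follows once we show that
\begin{equation}\label{X}
\Q(X>(1-2\eps)\ln h)\le\eps.
\end{equation}

\emph{Moments.} Let $u_1,\dots,u_s\in N^-(v)$ be distinct, and follow the product of their weights under~$\Q$. Consider a visit to a vertex $z$ with arcs to $r\ge1$ of them. If $z\notin N^-(v)$, the visit multiplies the conditional expectation of the product by at most $(1-w_z)^{1-r}\le(1-\kappa)^{-\binom r2}$. If $z\in N^-(v)$, it multiplies it by at most $(1-\kappa)^{-r}$. Hence
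\begin{equation}\label{product}
\E_{\Q}\prod_{i=1}^sw_{u_i}\le w^s(1-\kappa)^{-\sum_{i<j}c(u_i,u_j)-\sum_ic(u_i,v)}.
\end{equation}

Let $X^*:=\sum_{u\in N^*(v)}w_u$, and expand $(X^*)^m$ for fixed~$m$. Call an entry of an $m$-tuple \emph{tied} if it equals an earlier entry or has codegree greater than $K$ with one. By~(ii), there are at most $m(K+1)$ choices for a tied entry, given the earlier entries. Bound the weights of the tied entries by~$\kappa$, and apply~\eqref{product} and~(iii) to the others. This gives
\[
\E_{\Q}(X^*)^m\le(1-\kappa)^{-m^2K}\bigl(hw+m(K+1)\kappa\bigr)^m=(1+o(1))(hw)^m.
\]
Choosing $m$ large in terms of~$\eps$, we obtain $\Q(X^*>(1+\eps)hw)\le\eps/2$.

By (i), (iii), and~\eqref{product} with $s=1$, we have $\E_{\Q}(X-X^*)\le2$. So $\Q(X-X^*>\eps^2\ln h)\le\eps/2$. Since $(1+\eps)(1-3\eps)+\eps^2\le1-2\eps$, this proves~\eqref{X}.

\emph{The second assertion.} Under~$\P$ each weight is a supermartingale, so $\P(u\in I)\le w$. Adjacent vertices never both belong to~$I$. Suppose that $u$ and $u'$ are nonadjacent and that $u$ is visited first. That visit does not change the weight of~$u'$. Thus $\P(u,u'\in I)$ is at most the expected product of the two weights just before the visit. As in~\eqref{product}, this is at most $w^2(1-\kappa)^{-c(u,u')}$. By~(ii),
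\[
\E|I\cap N^*(v)|^2\le2(hw)^2+(K+1)hw\le h^\eps.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:alpha}(b)}

For the rest of the paper put
\[
A:=(\ln L)^2,\qquad K:=L^{\eps/2},\qquad k:=\lceil K\rceil.
\]
Call an observation $x$ \emph{bad} if at least one of the following holds:
\begin{enumerate}
\item its in-degree exceeds $(1+2\eps)D$;
\item it belongs to an edge of mass greater than~$A$;
\item some other observation $y$ has $\rho(x,y)<L^{-d}$;
\item for some observation $y$ with $\rho(x,y)\ge L^{-d}$, the set $R_A(x)\cap R_A(y)$ contains at least $k$ further observations.
\end{enumerate}

Each of these has probability $o(1)$. For~(1), use Lemma~\ref{L:degree} in each of the $|\Sigma|$ relevant orthants. For~(2), a box of mass $\rho$ is empty with probability at most $e^{-\rho/2}$, so by Lemma~\ref{L:vol}(a) the probability is at most
\[
e^{-A/4}\int e^{-\rho(x,y)/4}\,d\mu(y)=O(e^{-A/4}L^{d-1}).
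\]
For~(3), Lemma~\ref{L:vol}(a) gives the bound $O(1/L)$.

For~(4), put $m(y):=\mu(R_A(x)\cap R_A(y))$. Lemma~\ref{L:vol}(b), with $\gamma$ small in terms of~$\eps$, shows that $m(y)\le k/e^2$ whenever $\rho(x,y)\ge L^{-d}$. Also
\[
\int m\,d\mu=\int_{R_A(x)}\mu(R_A(z))\,d\mu(z)=O(A^2L^{2d-2}).
\]
So the probability of~(4) is at most $[(k/e^2)^{k-1}/k!]\int m\,d\mu=O(e^{-k}A^2L^{2d-2})=o(1)$.

Thus w.h.p.\ only $o(n)$ observations are bad. In the subgraph induced by the others, any two distinct vertices $x$ and $y$ have $c(x,y)\le K$, by (2)--(4). Lemma~\ref{L:process} applies with $N^*=N^-$ and $h=(1+2\eps)D\ge L$. It gives an independent set of expected size at least
\[
(1-o(1))\,\frac{1-4\eps}{1+2\eps}\,\frac{n\ln D}D.
\]
Since $\eps$ is arbitrarily small, the proof is complete.\qed

\section{The chromatic number}\label{S:chi}

Theorem~\ref{T:chi}(a) follows from Theorem~\ref{T:alpha}(a), because $\chi_n\ge n/\alpha_n$. For the upper bounds we cannot discard any vertices. We assume from now on that $d\ge3$, so that $D=\Omega(L^2)$; this leaves room for union bounds over all vertices.

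\subsection{Bounds valid at every vertex}

\begin{lemma}\label{L:uniform}
The following hold w.h.p.

{\rm(a)}~Every edge has mass at most~$6L$.

{\rm(b)}~Every vertex has in-degree and out-degree at most $(1+\eps)D$, and belongs to $O(L)$ edges of mass greater than~$A$.

{\rm(c)}~For every observation~$v$, the set $R_{L^{-d}}(v)$ contains at most $L$ other observations.

{\rm(d)}~Any two observations $u$ and $v$ with $\rho(u,v)\ge L^{-d}$ have at most $L^{1+\eps/4}$ common neighbors.
\end{lemma}

\begin{proof}
The expected number of edges violating~(a) is at most $n^2e^{-3L}$. For~(b), apply Lemma~\ref{L:degree} with $\eps/2$ in place of~$\eps$ and $y=2L/\theta$, once with threshold $0$ and once with threshold~$A$. Part~(c) follows from Lemmas~\ref{L:vol}(a) and~\ref{L:disjoint}.

For~(d), the common neighbors lie in $R_{6L}(u)\cap R_{6L}(v)$, by~(a). By Lemma~\ref{L:vol}(b) with small~$\gamma$, this set has $\mu$-measure at most $L^{1+\eps/8}$. By Lemma~\ref{L:disjoint}, the probability that it contains more than $L^{1+\eps/4}$ other observations is $o(n^{-2})$.
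\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:chi}{\rm(b)}]
Alon, Krivelevich, and Sudakov~\cite{AKS} proved the following. If a graph has maximum degree at most $\Delta$, and every neighborhood spans at most $\Delta^2/f$ edges, where $2\le f\le\Delta^2$, then its chromatic number is $O(\Delta/\ln f)$.

By Lemma~\ref{L:uniform} we may take $\Delta=3D$, and each neighborhood spans at most $L\cdot3D+3D\cdot L^{1+\eps/4}\le D^{5/3}$ edges. So we may take $f=D^{1/3}$.
\end{proof}

\begin{proposition}\label{P:regular}
Let $G_n$ be the Hasse diagram. W.h.p., every vertex $v$ has a set $N^*(v)\subseteq N^-(v)$ that satisfies condition~{\rm(ii)} of Lemma~\ref{L:process}, with $K=L^{\eps/2}$, and
\[
|N^-(v)\setminus N^*(v)|=O(L^{2-\eps/4}).
\]
\end{proposition}

\begin{proof}
Put $b:=L^{8d}$ and condition on an observation~$v$. We consider two kinds of configurations.

Let $\cW_1$ be the set of triples $(u,u',z)$ with $u,u'\in R_A(v)$, with $\rho(u,u')>b$, and with $z\in R_{6L}(u)\cap R_{6L}(u')$. Lemma~\ref{L:vol}, with $\gamma=1/4$, gives
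\[
\mu^3(\cW_1)=O(A^2L^{2d-2}\cdot L^{5/4}b^{-1/4})=o(1).
\]

Let $\cW_2$ be the set of tuples $(u,u_1,\dots,u_k)$ with $L^{-d}\le\rho(u,v)\le A$ and $u_1,\dots,u_k\in R_A(v)\cap R_b(u)$, the $u_i$ being listed in order of first coordinate. By Lemma~\ref{L:vol}(b) with small~$\gamma$, we have $\mu(R_A(v)\cap R_b(u))\le k/e^3$ for every such~$u$. Hence
\[
\mu^{k+1}(\cW_2)=O(AL^{d-1})\,(k/e^3)^k/k!\le e^{-k}.
\]

By Lemma~\ref{L:disjoint}, with probability $1-O(n^{-2})$ the other observations contain neither $\lceil2L\rceil$ disjoint members of $\cW_1$ nor $\lceil2L/k\rceil$ disjoint members of~$\cW_2$. Assume this for every~$v$, and assume the conclusions of Lemma~\ref{L:uniform}. Choose a maximal disjoint family of each kind, and let $Z_v$ be the set of all their points. Then $|Z_v|=O(L)$, and every configuration of either kind formed by observations other than $v$ meets~$Z_v$.

Let $N^*(v)$ consist of those $u\in N^-(v)\setminus Z_v$ that satisfy $L^{-d}\le\rho(u,v)\le A$ and have at most $K$ in-neighbors in~$Z_v$. All but the last of these requirements exclude $O(L)$ vertices.

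For the last, note that each $z$ starts at most $L^{1+\eps/4}$ paths $z\to u\to v$. If $\rho(z,v)\ge L^{-d}$, this is Lemma~\ref{L:uniform}(d). Otherwise it follows from Lemma~\ref{L:uniform}(c), since in the Hasse diagram $u\in B(z,v)$. So the last requirement excludes at most $|Z_v|L^{1+\eps/4}/K=O(L^{2-\eps/4})$ vertices.

Finally, let $u\in N^*(v)$. Fewer than $k$ other vertices $u'\in N^*(v)$ have $\rho(u,u')\le b$, since otherwise some member of $\cW_2$ would avoid~$Z_v$. For every remaining $u'\in N^*(v)$, a common in-neighbor $z$ of $u$ and $u'$ gives $(u,u',z)\in\cW_1$. This forces $z\in Z_v$, and so $c(u,u')\le K$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:chi}(c)}

Only the upper bound remains. Fix a sample for which Lemma~\ref{L:uniform} and Proposition~\ref{P:regular} hold; all probabilities below refer to the coloring procedure. Let $h_i:=(1-\eps)^i(1+\eps)D$. We construct vertex sets $V_0\supseteq V_1\supseteq\cdots$, with $V_0$ the set of all vertices, such that
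\begin{equation}\label{invariant}
|N^*(v)\cap V_i|\le h_i\qquad\text{for all }v\in V_i.
\end{equation}
We stop when $h_i<D/(\ln D)^2$.

Suppose that $V_i$ has been constructed and $h:=h_i\ge D/(\ln D)^2$. Lemma~\ref{L:process} applies to the subgraph induced by~$V_i$, with the sets $N^*(v)\cap V_i$. Indeed, (i) and~(ii) follow from~\eqref{invariant} and Proposition~\ref{P:regular}, and (iii) holds because a Hasse diagram has no triangles. Put
\[
\delta:=(1-4\eps)\frac{\ln h}h,\qquad q_i:=\Bigl\lceil\frac{(1+3\eps)\eps}\delta\Bigr\rceil\le h.
\]
Take $q_i$ independent copies $I_1,\dots,I_{q_i}$ of the random set~$I$, and let $V_{i+1}$ be $V_i$ with all of them removed.

Fix $v\in V_i$. Let $U_0:=N^*(v)\cap V_i$, let $U_j:=U_{j-1}\setminus I_j$, and let $Y_j:=|U_{j-1}\cap I_j|$. If $|U_{j-1}|>(1-\eps)h$, then, given the past, $Y_j$ has mean at least $\delta(1-\eps)h$ and second moment at most~$h^\eps$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, in that case
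\[
\E\bigl[e^{-\lambda Y_j}\bigm|I_1,\dots,I_{j-1}\bigr]\le\exp\bigl(-\lambda\delta(1-\eps)h+\lambda^2h^\eps/2\bigr)\qquad(\lambda>0).
\]

On the event $|U_{q_i}|>(1-\eps)h$, this case occurs at every step, and $\sum_jY_j<\eps h$. Moreover, $q_i\delta(1-\eps)\ge(1+\eps)\eps$. Taking $\lambda=h^{-2\eps}$, we find that
\begin{align*}
\P(|U_{q_i}|>(1-\eps)h)&\le\exp\bigl(\lambda\eps h-\lambda(1+\eps)\eps h+\lambda^2h^{1+\eps}/2\bigr)\\
&\le\exp(-\eps^2h^{1-2\eps}/2).
\end{align*}
This is less than $1/n$, because $h\ge L^{2-o(1)}$. So some outcome satisfies~\eqref{invariant} for $i+1$, and we fix such an outcome.

Use one color for each independent set removed. We have $\ln h_i\sim\ln D$ at all stages, and $\sum_i\eps h_i\le(1+\eps)D$. The number of colors used is therefore at most
\[
\sum_iq_i\le(1+o(1))\,\frac{(1+3\eps)(1+\eps)}{1-4\eps}\,\frac D{\ln D}.
\]
In the graph that remains, every in-degree is at most $D/(\ln D)^2+O(L^{2-\eps/4})$. Greedy coloring in topological order finishes it with $o(D/\ln D)$ further colors. Since $\eps$ is arbitrarily small, this bound and part~(a) prove part~(c).\qed

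\end{document}
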